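\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ev}{\operatorname{ev}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Short Reeb chords and $C^0$-limits]{A sharp Reeb chord bound for $C^0$-limits of Legendrian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakamura showed that a smooth $C^0$-limit of closed Legendrian submanifolds is Legendrian if the lengths of their Reeb chords stay away from zero. He did so for a class of contact manifolds that was later enlarged by Dimitroglou Rizell and Sullivan.

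We prove a sharp form of this theorem in every contact manifold. If a topological embedding has a non-Legendrian tangent plane $V$ at a single point, then a closed Legendrian at $C^0$-distance $\delta$ from it has a Reeb chord of length at most $(\pi/\theta(V)+o(1))\,\delta^2$, where $\theta(V)$ measures the failure of $V$ to be Legendrian. The exponent and the constant are optimal in every dimension. We also treat Hausdorff limits, non-compact submanifolds, and Lagrangians in arbitrary symplectic manifolds.
\end{abstract}

\maketitle

\section{Introduction}

It takes a definite amount of energy to displace a closed Lagrangian submanifold of a geometrically bounded symplectic manifold. After work of Gromov \cite{gro85} and Polterovich \cite{pol93}, Chekanov \cite{che98} bounded this energy from below by the least area of a non-constant holomorphic sphere or disc. Laudenbach and Sikorav \cite{ls94} found that closed non-Lagrangian submanifolds of half dimension behave in the opposite way: in the absence of a topological obstruction they can be displaced instantly. By comparing the two behaviours they proved, under assumptions on the ambient manifold, that a smooth $C^0$-limit of closed Lagrangians is Lagrangian.

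The Legendrian analogue is false without a further hypothesis, since Legendrian approximation obeys an h-principle \cite{em02}. Nakamura \cite{nak20} identified such a hypothesis, namely a uniform positive lower bound for the lengths of the Reeb chords of the approximating Legendrians. His theorem has additional conditions on the contact manifold and, in some cases, on the position of the limit relative to the Reeb field. Dimitroglou Rizell and Sullivan \cite{drs24} extended it to all closed contact manifolds and their open subsets.

In these results the limit is smooth everywhere, because it has to be displaced as a whole. They also do not say how short the chords of a Legendrian near a non-Legendrian submanifold must be.

We answer this question in an arbitrary contact manifold. Suppose that Legendrian embeddings $f_i$ of a closed manifold converge uniformly to an injective map $f$, and that $f$ has a non-Legendrian tangent plane $V$ at one point. Then the length $\sigma(f_i)$ of the shortest Reeb chord satisfies
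\[
\limsup_{i\to\infty}\frac{\sigma(f_i)}{d_{C^0}(f_i,f)^2}\leq\frac{\pi}{\theta(V)},
\]
where $\theta(V)>0$ is an explicit quantity from linear algebra (Theorem \ref{main}). Equality occurs in every dimension (Theorem \ref{sharp}). So the uniform lower bound in Nakamura's theorem can be replaced by $\sigma(f_i)/d_{C^0}(f_i,f)^2\to\infty$, and this threshold is optimal. We also settle the questions from \cite[Section 3]{nak20} on whether assumptions on the ambient manifold are needed, in both the contact and the symplectic case, and on non-compact submanifolds (Theorems \ref{main}, \ref{lagrange} and \ref{noncompact}).

The proof does not displace the limit. Near a non-Lagrangian plane, a Hamiltonian of size $\delta^2$ suffices to clear a ball whose radius is any given multiple of $\delta$. On the other hand, a Hamiltonian of size $E$ cannot move the homology of a Lagrangian without small holomorphic discs by more than a constant times $\sqrt E$, and the constant does not depend on the Lagrangian. Section \ref{sec:displace} establishes these two facts. In Section \ref{sec:limits} we apply them to a very thin version of Mohnke's Lagrangian \cite{moh01} in the symplectization.

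\section{Displacing a Lagrangian submanifold near a point}\label{sec:displace}

Homology is taken with $\Z_2$-coefficients, and $N_r(A)$ is the closed $r$-neighbourhood of a set $A$. On a symplectic manifold $(W,\omega)$ we define Hamiltonian vector fields by $i_{X_G}\omega=-dG$. Once a compatible almost complex structure $J$ is chosen, we use the metric $\omega(\cdot,J\cdot)$. Nothing is assumed about $W$ at infinity. We will instead rely on the monotonicity lemma, which is a local statement.

\begin{lem}[{\cite[Proposition 4.3.1]{sik94}}]\label{mono}
For every compact subset of $(W,\omega,J)$ there are $r_0,c_0>0$ with the following property. Let $w$ be a point of this subset and $r\leq r_0$. A non-constant compact connected $J$-holomorphic curve through $w$, whose boundary (possibly empty) lies outside the open $r$-ball about $w$, has area at least $c_0r^2$.
\end{lem}

The rigidity statement that we need is the following.

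\begin{thm}\label{rigid}
Let $(W,\omega)$ be a symplectic manifold, $J$ a compatible almost complex structure and $K\subseteq W$ compact. There are $E_0,c>0$ such that the following holds. Let $L\subseteq K$ be a closed Lagrangian submanifold, $G$ a smooth function supported in $K$ with Hamiltonian flow $\phi_t$, and $E\leq E_0$. Suppose that
\begin{enumerate}
\item[(i)] $\max_LG-\min_LG<E$,
\item[(ii)] none of the $\phi_t(L)$, $t\in[0,1]$, bounds a non-constant $J$-holomorphic disc of area at most $E$.
\end{enumerate}
Then every cycle in $L$ is homologous in $N_{c\sqrt E}(L)$ to a cycle in $N_{c\sqrt E}(L)\cap N_{c\sqrt E}(\phi_1(L))$.
\end{thm}

\begin{rmk}
The moduli space in the proof is of the kind used by Gromov \cite{gro85} and Oh \cite{oh97}. Homological conclusions of this type go back to Hofer \cite{hof88}; see \cite{bhs} for non-smooth objects. Chass\'e and Leclercq \cite{cl} bound the Hausdorff distance between Lagrangians by the square root of their Hofer distance, with constants that depend on the Lagrangian. For us it is essential that $E_0$ and $c$ are independent of $L$. We achieve this by replacing monotonicity at the boundary with the averaging argument of Schoen and Uhlenbeck \cite{su83}.
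\end{rmk}

The counterpart of Theorem \ref{rigid} is an elementary construction, based on the fact that the displacement energy of a planar disc equals its area.

\begin{lem}\label{push}
Consider a symplectic vector space with a norm, and a linear map $F=(\ell_1,\ell_2)$ to Euclidean $\R^2$ whose components have Poisson bracket $\pm\theta$, where $\theta>0$. Let $S\subseteq\ker F$ be compact, $\mathcal U$ an open neighbourhood of $S$, $a>\pi/\theta$ and $R>0$. Then there is $R'>0$ such that for all small $\delta>0$ there is a smooth function $G$ with compact support in $\mathcal U$ and flow $\phi_t$ satisfying
\begin{enumerate}
\item[(a)] $0\leq G<a\delta^2$,
\item[(b)] $|\phi_t(w)-w|\leq R'\delta$ for all $w$ and all $t\in[0,1]$,
\item[(c)] $\dist(\phi_1(w),S)>R\delta$ whenever $|F(w)|\leq\delta$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{rigid}]
Apply Lemma \ref{mono} to a compact neighbourhood of $K$. Choose $r\leq r_0$ so small that this neighbourhood contains $N_{5r}(K)$, and let $E_0<c_0r^2$. Note that $\phi_t(L)\subseteq K$ for all $t$.

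\emph{Step 1: a family of discs.} Let $D$ be the closed unit disc. The strip $\R\times[0,1]$ is conformally equivalent to $D\setminus\{\pm1\}$. So we may regard the square $Q=[0,1]^2$ as conformally embedded in $D$, with the sides $I_j=[0,1]\times\{j\}$, $j=0,1$, on $\partial D$. Choose a smooth $\beta:D\to[0,1]$ that equals $j$ on $I_j$ and is monotone on both arcs of $\partial D\setminus(I_0\cup I_1)$. Let $\nu(z,w)\in T_wW$ be a small smooth vector field depending on $z\in D$ and supported in $D\times N_r(K)$.

Let $\mathcal M$ be the space of pairs $(\tau,u)$, with $\tau\in[0,1]$ and $u:D\to W$ smooth, such that
\begin{equation}\label{cr}
\partial_1u+J(u)\partial_2u=\tau\nu(z,u),\qquad u(z)\in\phi_{\tau\beta(z)}(L)\quad\text{for }z\in\partial D,
\end{equation}
and such that $\tilde u(z)=\phi_{\tau\beta(z)}^{-1}(u(z))$ is homotopic to a constant as a map $(D,\partial D)\to(W,L)$.

The map $(t,w)\mapsto\phi_t(w)$ pulls $\omega$ back to $\omega+d(G\,dt)$. Since $\int\tilde u^*\omega=0$, Stokes' theorem and the choice of $\beta$ give
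\[
\int_Du^*\omega=\tau\int_{\partial D}(G\circ\tilde u)\,d\beta\leq\max_LG-\min_LG.
\]
By (i), if $\nu$ is small enough, then all elements of $\mathcal M$ satisfy
\begin{equation}\label{energy}
\frac12\int_D|du|^2=\int_Du^*\omega+\frac12\int_D|\tau\nu(z,u)|^2<E.
\end{equation}
It follows that $u(D)\subseteq N_{3r}(K)$. Otherwise $u$ passes through a point $w$ at distance $3r$ from $K$. The open $2r$-ball about $w$ misses $u(\partial D)$, and $u$ is $J$-holomorphic on its preimage. So Lemma \ref{mono} contradicts \eqref{energy}.

In terms of $\tilde u$, problem \eqref{cr} is an inhomogeneous Cauchy--Riemann equation with the fixed boundary condition $L$, for the compatible structures $\phi_{\tau\beta(z)}^*J$. Hence the standard compactness and transversality theory applies \cite[Chapters 3, 4, 8 and Section 9.2]{ms12}. A sequence in $\mathcal M$ with unbounded derivatives would produce a non-constant bubble of area at most $E$. This is either a $J$-holomorphic sphere in $N_{3r}(K)$, which Lemma \ref{mono} excludes, or a $J$-holomorphic disc on some $\phi_t(L)$, which (ii) excludes. So $\mathcal M$ is compact in the $C^\infty$-topology.

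For $\tau=0$ the solutions have zero energy. They are therefore the constant maps to $L$, and these are regular, of index $\dim L$. For $\tau>0$, each solution maps a neighbourhood of $\partial D$ into the interior of $N_r(K)$, where $\nu(z,u(z))$ can be varied freely. By unique continuation for elements of the cokernel, the universal linearized operator is onto. So for generic $\nu$, the space $\mathcal M$ is a compact cobordism from $L$ to the closed manifold $P=\mathcal M\cap\{\tau=1\}$.

Evaluation at the corner $(0,0)\in I_0$ defines a map $\ev:\mathcal M\to L$, which is the identity on $\{\tau=0\}$. Thus $\ev_*[P]=[L]$. Since $\ev_*(\ev^*b\cap[P])=b\cap[L]$ for all $b\in H^*(L)$, Poincar\'e duality shows that $\ev_*:H_*(P)\to H_*(L)$ is onto.

\emph{Step 2: averaging.} Fix an embedding of $W$ in some $\R^k$ and a smooth retraction $\Pi$ of a tubular neighbourhood onto $W$. For a smooth map $v:[0,h]^2\to\R^k$ with mean value $\bar v$, and any side $I$ of the square, the trace and Poincar\'e inequalities give
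\begin{equation}\label{trace}
\min_I|v-\bar v|^2\leq\frac1h\int_I|v-\bar v|^2\leq C_0\int_{[0,h]^2}|dv|^2.
\end{equation}
The constant $C_0$ is independent of $h$, because both sides of the second inequality are invariant under rescaling the square.

For $u\in P$ and $h\in(0,1]$, let $m_h(u)\in\R^k$ be the mean value of $u$ over $[0,h]^2\subseteq Q$, and set $m_0(u)=u(0,0)$. This is continuous in $(h,u)\in[0,1]\times P$. We have $u(I_0)\subseteq L$ and $u(I_1)\subseteq\phi_1(L)$. The Dirichlet integral is conformally invariant, and the two metrics are comparable on $N_{3r}(K)$. So \eqref{energy} and \eqref{trace} give, for the Euclidean distance,
\[
\dist(m_h(u),L)\leq C_1\sqrt E\quad\text{for all }h,\qquad\dist(m_1(u),\phi_1(L))\leq C_1\sqrt E,
\]
with $C_1$ independent of $L$, $G$ and $E$. Decrease $E_0$ so that the Euclidean $C_1\sqrt{E_0}$-neighbourhood of $K$ is a compact subset of the domain of $\Pi$. Then, for a constant $c$ independent of $L$, $G$ and $E$, the maps $\Pi\circ m_h$ form a homotopy in $N_{c\sqrt E}(L)$ from $\ev|_P$ to a map with values in $N_{c\sqrt E}(\phi_1(L))$. Since $\ev_*$ is onto, the theorem follows.
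\end{proof}

\begin{proof}[Proof of Lemma \ref{push}]
The subspace $\ker F$ is symplectic. Splitting off its symplectic complement, we get coordinates $w=(\zeta,w')\in\R^2\times\ker F$ with $\zeta=F(w)$. The first factor carries the form $\pm\theta^{-1}d\zeta_1\wedge d\zeta_2$. Since $R$ is arbitrary, we may work with the norm $\max(|\zeta|,|w'|)$.

The closed unit disc $\Delta\subseteq\R^2$ has area $\pi/\theta<a$. So there are symplectic coordinates on $\R^2$ in which it lies in $(0,1)\times(\eps,a-\eps)$ for some $\eps>0$. A cut-off of the second coordinate is a compactly supported function with values in $[0,a)$ whose time-one map sends $\Delta$ to a disjoint disc $\Delta'$. The surface $\R^2\setminus\Delta$ is connected and has infinite area. By Moser's argument, it has a compactly supported area-preserving diffeomorphism that moves $\Delta'$ into $\{|\zeta|>R\}$. Conjugating by it, we obtain a compactly supported $h:\R^2\to[0,a)$ whose time-one map sends $\Delta$ into $\{|\zeta|>R\}$.

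Choose $\chi:\ker F\to[0,1]$ with compact support in $\mathcal U\cap\ker F$ and equal to $1$ near $S$. Put
\[
G(\zeta,w')=\delta^2h(\zeta/\delta)\chi(w').
\]
For small $\delta$ this is supported in $\mathcal U$. It satisfies (a), and (b) holds because $|X_G|=O(\delta)$.

The flow preserves the function $\chi(w')$. On $\{\chi=1\}$ it fixes $w'$ and acts on $\zeta/\delta$ as the flow of $h$. Suppose that $\dist(\phi_1(w),S)\leq R\delta$. For small $\delta$ the trajectory of $w$ then lies in $\{\chi=1\}$, and it ends at a point with $|\zeta/\delta|\leq R$. So it starts at a point with $\zeta/\delta\notin\Delta$. This proves (c).
\end{proof}

\section{$C^0$-limits of Legendrian submanifolds}\label{sec:limits}

Let $(M^{2n+1},\xi=\ker\alpha)$, $n\geq1$, be a contact manifold with Reeb field $R_\alpha$ and an arbitrary Riemannian metric. For a Legendrian submanifold or embedding $\Lambda$, let $\sigma(\Lambda)\in[0,\infty]$ be the infimum of the lengths $\int\alpha$ of its Reeb chords. The theorem that we improve is the following.

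\begin{thm}[{\cite[Theorem 3.4]{nak20}, \cite[Corollary 1.7]{drs24}}]\label{old}
Let $f_i:L\to M$ be Legendrian embeddings of a closed manifold that $C^0$-converge to a smooth embedding $f$, and suppose that $\inf_i\sigma(f_i)>0$. Then $f$ is Legendrian in each of the following cases:
\begin{enumerate}
\item[(a)] $M$ has a codimension-zero contact embedding into a closed contact manifold;
\item[(b)] $M$ is the contactization of a geometrically bounded exact symplectic manifold;
\item[(c)] $R_\alpha$ is nowhere tangent to $f(L)$, and a slab $M\times[s_0,s_1]$ of the symplectization embeds symplectically into a geometrically bounded manifold.
\end{enumerate}
\end{thm}

Other results trade the hypothesis on chords for a different one. Chass\'e \cite{cha} assumes Riemannian bounds on the submanifolds. Dimitroglou Rizell and Sullivan \cite{drs22}, and Asano, Ike, Kuo and Li \cite{aikl}, assume that the convergence is induced by a convergent sequence of contactomorphisms. We make neither assumption.

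\begin{defn}
For $\ell_1,\ell_2\in T_p^*M$ put $\{\ell_1,\ell_2\}=d\alpha(v_1,v_2)$, where $v_j\in\xi_p$ is dual to $\ell_j|_{\xi_p}$ under $d\alpha$. For an $n$-dimensional subspace $V\subseteq T_pM$ let
\[
\theta(V)=\max\big\{|\{\ell_1,\ell_2\}| : \ell_1,\ell_2\in T_p^*M\text{ orthonormal},\ \ell_1|_V=\ell_2|_V=0\big\}.
\]
A point $x$ is a \emph{regular point} of a continuous map $f:L\to M$ if $f^{-1}(f(x))=\{x\}$ and $f$ is differentiable at $x$ with injective differential.
\end{defn}

We have $\theta(V)=0$ exactly when $V\cap\xi_p$ is coisotropic in $\xi_p$. Since $\dim V=n$, this means that $V$ is a Lagrangian subspace of $\xi_p$, in which case we call $V$ \emph{Legendrian}.

\begin{thm}\label{main}
Let $(M^{2n+1},\ker\alpha)$ be any contact manifold and $L^n$ a closed manifold. Let $f_i:L\to M$ be Legendrian embeddings that $C^0$-converge to a map $f$. If $x$ is a regular point of $f$ and $V=df_x(T_xL)$ is not Legendrian, then
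\begin{equation}\label{bound}
\limsup_{i\to\infty}\frac{\sigma(f_i)}{d_{C^0}(f_i,f)^2}\leq\frac{\pi}{\theta(V)}.
\end{equation}
In particular, if $\sigma(f_i)/d_{C^0}(f_i,f)^2\to\infty$, then $f$ is Legendrian at all of its regular points.
\end{thm}

So Theorem \ref{old} holds without any of (a)--(c), it holds for $C^1$ embeddings $f$, and it allows the chord lengths to tend to zero. By Rademacher's theorem, a bi-Lipschitz limit is Legendrian almost everywhere. The rate cannot be improved.

\begin{thm}\label{sharp}
Let $n\geq1$.
\begin{enumerate}
\item[(a)] There is a contact manifold of dimension $2n+1$ with a metric, and there are Legendrian embeddings $f_k$ of $\T^n$ converging to a smooth embedding $f$, such that $\theta=1$ on all tangent planes of $f$ and $\sigma(f_k)=\pi\,d_{C^0}(f_k,f)^2$ for all $k$.
\item[(b)] In every $(M^{2n+1},\ker\alpha)$ there are Legendrian embeddings $f_k$ of $\T^n$ converging to a smooth, nowhere Legendrian embedding $f$, such that $\liminf\sigma(f_k)/d_{C^0}(f_k,f)^2>0$.
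\end{enumerate}
\end{thm}

The parametrizations play only a small role in Theorem \ref{main}. We say that a compact set $X$ is \emph{tangent} at $p\in X$ to a subspace $V\subseteq T_pM$ if, in a chart centred at $p$, we have $\dist(q,V)=o(|q|)$ as $q\to p$ in $X$. A \emph{transversal} is then a smoothly embedded compact disc $B$, of dimension complementary to $V$, that meets $X$ only at $p$, has $p$ as an interior point, and is transverse to $V$ there. Every small disc about $p$ in a linear complement of $V$ is a transversal. Intersection with $B$ defines a homomorphism $H_{\dim V}(M\setminus\partial B)\to\Z_2$.

\begin{thm}\label{general}
Let $X\subseteq M$ be a compact set that is tangent at $p$ to a non-Legendrian $n$-plane $V$, and let $B$ be a transversal. Let $\Lambda_i\subseteq N_{\delta_i}(X)$ be closed Legendrian submanifolds, where $0<\delta_i\to0$. If the intersection number $\Lambda_i\cdot B$ is odd for large $i$, then $\limsup\sigma(\Lambda_i)/\delta_i^2\leq\pi/\theta(V)$.
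\end{thm}

This applies to Hausdorff limits. Part (b) below also says something about limits that have no tangent planes at all.

\begin{thm}\label{hausdorff}
Let $X\subseteq M$ be homeomorphic to a closed connected $n$-manifold. Let $\Lambda_i\subseteq N_{\delta_i}(X)$ be closed Legendrian submanifolds with $[\Lambda_i]\neq0$ in $H_n(M)$, where $0<\delta_i\to0$.
\begin{enumerate}
\item[(a)] If $\sigma(\Lambda_i)/\delta_i^2\to\infty$, then $X$ is Legendrian wherever it is locally a $C^1$ submanifold.
\item[(b)] If $\liminf\sigma(\Lambda_i)/\delta_i>0$, then $X$ is invariant under the flow of every smooth, compactly supported contact Hamiltonian that vanishes on $X$.
\end{enumerate}
\end{thm}

\begin{rmk}
(1) If $f_i\to f$ with $f$ injective and $L$ connected, the homological hypothesis holds for $\Lambda_i=f_i(L)$ and large $i$, once $M$ is replaced by a neighbourhood that retracts onto $f(L)$.

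(2) The closest result to part (a) that we know is due to Charfi and Trifa \cite{ct26}. Using sheaves, they treat Legendrian lifts of closed exact Lagrangians in a cotangent bundle that converge to the graph of a continuous function over a topological manifold, and they show that the limit is Legendrian over the $C^1$ part of that manifold. Their Legendrians have no Reeb chords, but they need no regularity of the function. See also the appendix of \cite{aikl}. Invariance as in (b) is a familiar substitute for coisotropy of closed sets; compare \cite{ush15}.
\end{rmk}

In the symplectic case, Laudenbach and Sikorav \cite{ls94} considered $\R^{2n}$ and geometrically bounded manifolds with $\pi_2(M,f(L))=0$. Nakamura \cite[Theorem 3.3]{nak20} allowed all geometrically bounded manifolds and asked whether this condition is necessary. It is not, and the conclusion again holds point by point.

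\begin{thm}\label{lagrange}
Let $(M^{2n},\omega)$ be any symplectic manifold and $L^n$ a closed manifold. If Lagrangian embeddings $f_i:L\to M$ $C^0$-converge to an injective map $f$, then $df_x(T_xL)$ is Lagrangian at every regular point $x$ of $f$.
\end{thm}

Since there is no condition on $M$, a doubling trick from \cite{drs22} gives the extension to non-compact manifolds that was expected in \cite{nak20}.

\begin{thm}\label{noncompact}
Theorems \ref{main} and \ref{lagrange} remain true for non-compact $L$ without boundary, provided that $f$ is injective and all $f_i$ agree with $f$ outside a fixed compact subset of $L$.
\end{thm}

\begin{rmk}
For $n\geq2$ some condition at infinity is necessary, in contrast to the case of arcs in \cite[Remark 3.6]{nak20}. Take $f_k,f:\T^{n-1}\to(M_0^{2n-1},\alpha_0)$ from Theorem \ref{sharp}(a), and give $M_0\times(0,\infty)\times\R$ the contact form $dt+\rho\alpha_0$. The embeddings $(y,\rho)\mapsto(f_k(y),\rho,0)$ are Legendrian. They have no Reeb chords, because the Reeb field is $\partial_t$. Their uniform limit is nowhere Legendrian and nowhere tangent to the Reeb field. These are the Legendrian lifts of the cylinders in \cite[Remark 3.5(4)]{nak20}.
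\end{rmk}

Before the proofs we recall Mohnke's construction \cite{moh01}, which Nakamura also used for case (c) of Theorem \ref{old}. Let $W=M\times(0,\infty)$ with $\omega=d(\rho\alpha)$, and let $\pr:W\to M$ be the projection. Let $\Lambda$ be a closed Legendrian on which the Reeb flow $\varphi_\tau$ is defined up to a time $T<\sigma(\Lambda)$. Then $(q,\tau,\rho)\mapsto(\varphi_\tau(q),\rho)$ embeds $\Lambda\times[0,T]\times(0,\infty)$ in $W$ and pulls $\rho\alpha$ back to $\rho\,d\tau$. So for an embedded loop $\gamma\subseteq[0,T]\times(0,\infty)$ enclosing area $A$, the image $\Lambda^\gamma$ of $\Lambda\times\gamma$ is a closed Lagrangian on which the periods of $\rho\alpha$ lie in $A\Z$. Hamiltonian isotopies preserve these periods. Hence
\begin{equation}\label{mohnke}
\text{no Hamiltonian image of $\Lambda^\gamma$ bounds a non-constant holomorphic disc of area less than $A$.}
\end{equation}

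\begin{proof}[Proof of Theorem \ref{general}]
Write $\theta=\theta(V)$. If the conclusion fails, then after passing to a subsequence there is $b>\pi/\theta$ with $\sigma(\Lambda_i)>b\delta_i^2$ for all $i$. Throughout, $i$ is assumed to be large.

\emph{Step 1: thin Lagrangians.} Choose $\pi/\theta<a<A<b$ and an embedded loop $\gamma\subseteq[0,b]\times[\rho_0,\rho_1]$ enclosing area $A$, where $0<\rho_0<\rho_1<1$. Let $\gamma_i$ be its image under $(\tau,\rho)\mapsto(\delta_i^2\tau,\rho)$, and put $L_i=\Lambda_i^{\gamma_i}$. The Reeb flow exists for the required time because $X$ is compact. The loop $\gamma_i$ encloses area $A\delta_i^2$, and
\begin{equation}\label{thin}
L_i\subseteq N_{\delta_i+O(\delta_i^2)}(X)\times[\rho_0,\rho_1].
\end{equation}

\emph{Step 2: linear coordinates.} Take a Darboux chart $U$ centred at $p$ in which $\alpha=dz+\frac12\sum(x_jdy_j-y_jdx_j)$. We use it to identify $U$ with a neighbourhood of $0$ in $T_pM$, and we write $|\cdot|$ for the norm on $T_pM$. Near $p$, distances in $M$ and in $T_pM$ agree up to a factor $1+o(1)$. Define an open embedding
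\[
\Psi:U\times(0,\infty)\to\R\times T_pM,\qquad\Psi(q,\rho)=(\sqrt\rho,\sqrt\rho\,q)=(s,\hat x,\hat y,\hat z).
\]
In these coordinates $\rho\alpha=s\,d\hat z-\hat z\,ds+\frac12\sum(\hat x_jd\hat y_j-\hat y_jd\hat x_j)$. So $\omega$ becomes the linear form $2\,ds\wedge d\hat z+\sum d\hat x_j\wedge d\hat y_j$.

Let $\ell=(\ell_1,\ell_2)$ be an orthonormal pair realizing $\theta(V)$, and put $F(s,v)=\ell(v)$. The components of $F$ do not involve $s$, and $\xi_p=\{z=0\}$. Hence their Poisson bracket is $\pm\theta$.

We claim that for each fixed $C>0$ and all large $i$,
\begin{equation}\label{cylinder}
(q,\rho)\in L_i,\quad|q|\leq C\delta_i\quad\Longrightarrow\quad|F(\Psi(q,\rho))|\leq\delta_i.
\end{equation}
Indeed, by \eqref{thin} there is $q_0\in X$ with $|q-q_0|\leq(1+o(1))\delta_i$. Then $|q_0|=O(\delta_i)$, so $\dist(q_0,V)=o(\delta_i)$ by tangency. Therefore
\[
|F(\Psi(q,\rho))|=\sqrt\rho\,|\ell(q)|\leq\sqrt{\rho_1}\,\dist(q,V)\leq\sqrt{\rho_1}\,(1+o(1))\delta_i\leq\delta_i.
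\]

\emph{Step 3: the constants.} Let $S=\Psi(\{p\}\times[\rho_0/2,1])\subseteq\ker F$. Let $\mathcal U$ be an open neighbourhood of $S$ that is relatively compact in the image of $\Psi$. Fix a compact set $K\subseteq W$ containing $\Psi^{-1}(\mathcal U)$ and the $L_i$, and fix a compatible $J$. Let $c$ be the constant of Theorem \ref{rigid}, and put $E_i=a\delta_i^2$ and $r_i=c\sqrt{E_i}$. Since $\pr$ is Lipschitz near $K$, there is $C_1>0$ such that
\begin{equation}\label{lip}
\pr N_{r_i}(L_i)\subseteq N_{C_1\delta_i}(X),\qquad\pr N_{r_i}(Y)\subseteq N_{C_1\delta_i}(\pr Y)\quad\text{for all }Y\subseteq K.
\end{equation}
There is also $\kappa>0$ with
\begin{equation}\label{cone}
\dist(q,X)\geq\kappa\dist(q,p)\qquad\text{for all }q\in B.
\end{equation}
Near $p$ this holds because $B$ is transverse to $V$ and $X$ is tangent to $V$. Away from $p$ it holds by compactness. Set $C_2=C_1+C_1/\kappa$.

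\emph{Step 4: clearing a ball.} Apply Lemma \ref{push} with $R=2C_2$ and $\delta=\delta_i$. Via $\Psi$ we obtain a function $G_i$ on $W$ that is supported in $K$. Let $\phi^i_t$ be its flow. We claim that
\begin{equation}\label{clear}
\dist\big(p,\pr\phi^i_1(L_i)\big)>C_2\delta_i.
\end{equation}
Suppose instead that $(q,\rho)\in L_i$ is mapped to $(q',\rho')$ with $\dist(q',p)\leq C_2\delta_i$. Both points lie in $U\times(0,\infty)$, since this set contains the support of $G_i$. By Lemma \ref{push}(b), their images under $\Psi$ differ by $O(\delta_i)$. It follows that $\rho'\in[\rho_0/2,1]$ and $|q|=O(\delta_i)$. So $|F(\Psi(q,\rho))|\leq\delta_i$ by \eqref{cylinder}. But $\dist(\Psi(q',\rho'),S)\leq|q'|\leq R\delta_i$, which contradicts Lemma \ref{push}(c).

\emph{Step 5: the contradiction.} We have $0\leq G_i<E_i<A\delta_i^2$ and $E_i\to0$. By \eqref{mohnke}, Theorem \ref{rigid} applies to $L_i$, $G_i$ and $E_i$. We use it for the cycle $\Lambda_i\times\{\mathrm{pt}\}\subseteq L_i$. The projection of this cycle to $M$ is isotopic to $\Lambda_i$ along the Reeb flow, within $N_{2\delta_i}(X)$. Note that $\partial B$ has positive distance from $X$. So by \eqref{lip}, $\Lambda_i$ is homologous in $M\setminus\partial B$ to a cycle
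\[
Z_i\subseteq N_{C_1\delta_i}(X)\cap N_{C_1\delta_i}\big(\pr\phi^i_1(L_i)\big).
\]
By \eqref{cone}, a point of $Z_i\cap B$ would lie within $C_1\delta_i/\kappa$ of $p$. This is impossible by \eqref{clear}. Hence $\Lambda_i\cdot B=Z_i\cdot B=0$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $X=f(L)$, $p=f(x)$ and $\delta_i=d_{C^0}(f_i,f)$. We have $\delta_i>0$ because $V$ is not Legendrian. As $L$ is compact and $f^{-1}(p)=\{x\}$, the convergence $f(y)\to p$ forces $y\to x$. In charts centred at $x$ and $p$ we have $f(y)=df_x(y)+o(|y|)$ with $df_x$ injective. So $X$ is tangent to $V$ at $p$.

Let $B$ be a small linear transversal. Then $f^{-1}(B)=\{x\}$. The composition of $f$ with the projection to $V$ along $B$ has invertible differential at $x$, and hence local degree $\pm1$. So $f_*[L]\cdot B=1$. For large $i$, short geodesics give a homotopy from $f_i$ to $f$ in $M\setminus\partial B$. Thus $f_i(L)\cdot B=1$, and Theorem \ref{general} yields \eqref{bound}.
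\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
\emph{Part} (a): Let $M_0=\R^2\times\R/\Z\times T^*\T^{n-1}$, with coordinates $(r,\vartheta,z,q,\eta)$, where $(r,\vartheta)$ are polar coordinates. Give it the flat product metric and the contact form
\[
\alpha_0=dz+\tfrac12r^2d\vartheta-\eta\,dq.
\]
Let $f$ be the inclusion of the torus $\{r=0,\ \eta=0\}$, parametrized by $(z,q)$. The annihilator of a tangent plane of $f$ is spanned by the $d\eta_j$ and the two Cartesian coordinate forms of $\R^2$. So $\theta=1$.

Define $r_k>0$ by $\pi r_k^2=1/k$, and let
\[
f_k(z,q)=(r_k,-2\pi kz,z,q,0).
\]
Then $f_k^*\alpha_0=(1-\pi kr_k^2)\,dz=0$ and $d_{C^0}(f_k,f)=r_k$. The Reeb field is $\partial_z$, so the lengths of the chords are the positive multiples of $1/k$. Hence $\sigma(f_k)=\pi r_k^2$.

\emph{Part} (b): By the neighbourhood theorem for transverse knots \cite[Section 2.5]{gei08}, there is an embedding $\psi$ of a neighbourhood of $\{0\}\times\R/\Z$ in $\R^2\times\R/\Z$ into $J^1\R$ that pulls the standard form back to $e^h(dz+\frac12r^2d\vartheta)$ for some function $h$. Then $(y,q,\eta)\mapsto(\psi(y),q,e^{h(y)}\eta)$ is a contact embedding of a neighbourhood of $f(\T^n)$ into $J^1(\R\times\T^{n-1})$. This is an open subset of $J^1\R^n$, since $\T^{n-1}$ embeds as a hypersurface in $\R^n$. After a contact dilation, a compact neighbourhood $N$ of $f(\T^n)$ embeds in a Darboux chart of $M$.

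We identify $N$ with its image. On $N$ the two metrics are comparable, and for some $C>0$ we have $|R_\alpha|\leq C$ and $1/C\leq|\alpha_0(R_\alpha)|\leq C$. It remains to bound $k\sigma(f_k)$ from below, where $\sigma$ now refers to $\alpha$.

The function $g_k=z+\vartheta/(2\pi k)$ on $\{r>0\}$, with values in $\R/\frac1k\Z$, vanishes on $f_k(\T^n)$. It satisfies
\[
dg_k-\alpha_0=\tfrac12(r_k^2-r^2)\,d\vartheta+\eta\,dq.
\]
A chord of length $T\leq1/k$ stays within $O(r_k^2)$ of $f_k(\T^n)$. Along it we therefore have $|dg_k-\alpha_0|=O(r_k^2)$, and so $0<|dg_k(R_\alpha)|\leq2C$ for large $k$. The integral of $dg_k$ over the chord is thus a non-zero multiple of $1/k$ of modulus at most $2CT$. Hence $T\geq1/(2Ck)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hausdorff}]
A topological manifold is an absolute neighbourhood retract, so there is a retraction $\varrho$ of a compact neighbourhood of $X$ onto $X$. Given any neighbourhood of $X$, the inclusion of $\Lambda_i$ is homotopic to $\varrho|_{\Lambda_i}$ inside it for large $i$, along short geodesics. Since $[\Lambda_i]\neq0$ in $H_n(M)$ and $H_n(X)=\Z_2$, we get $\varrho_*[\Lambda_i]=[X]$.

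\emph{Part} (a): If $X$ is a $C^1$ submanifold near $p$ and $B$ is a transversal at $p$, then $\Lambda_i\cdot B=X\cdot B=1$ for large $i$. So Theorem \ref{general} shows that $T_pX$ is Legendrian.

\emph{Part} (b): Choose $\kappa>0$ with $\sigma(\Lambda_i)>\kappa\delta_i$ for large $i$. Let $L_i=\Lambda_i^{\gamma_i}$, where $\gamma_i\subseteq[0,\kappa\delta_i]\times[\frac12,1]$ encloses area $\kappa\delta_i/4$. Let $H$ be a contact Hamiltonian as in the statement, with flow $\psi_t$. The function $\rho H$ generates the lift of $\psi_t$ to $W$. Put $G=t\chi(\rho)\rho H$, where $\chi$ has compact support in $(0,\infty)$ and equals $1$ on $[\frac14,2]$.

Since $H$ vanishes on $X$, we have $|H|=O(\delta_i)$ on $\pr L_i$. So there is $t_0>0$, independent of $i$, such that two things hold for $|t|\leq t_0$. First, the oscillation of $G$ on $L_i$ is less than $E_i=\kappa\delta_i/8$. Second, the time-one map of $G$ covers $\psi_t$ on $M\times[\frac12,1]$.

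Fix such a $t$. By \eqref{mohnke} and Theorem \ref{rigid} there are $\eps_i\to0$ such that $\Lambda_i$ is homologous in $N_{\eps_i}(X)$ to a cycle $Z_i\subseteq N_{\eps_i}(X)\cap N_{\eps_i}(\psi_t(X))$. The cycle $\varrho(Z_i)$ represents $[X]$, so its support is all of $X$. It also lies within $o(1)$ of $\psi_t(X)$. Hence $X\subseteq\psi_t(X)$. This holds for both signs of $t$, so $X$ is invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lagrange}]
Suppose that $V=df_x(T_xL)$ is not Lagrangian. Put $X=f(L)$, $p=f(x)$, $L_i=f_i(L)$ and $\delta_i=d_{C^0}(f_i,f)>0$. As in the proof of Theorem \ref{main}, $X$ is tangent to $V$ at $p$, and there is a transversal $B$ with $L_i\cdot B=1$ for large $i$.

Identify a Darboux chart centred at $p$ with a neighbourhood of $0$ in $T_pM$. There are two linear forms vanishing on $V$ with Poisson bracket $\theta>0$. We scale them so that the resulting map $F$ satisfies $|F(q)|\leq\frac12\dist(q,V)$. As in \eqref{cylinder}, for each fixed $C$ and large $i$ we have $|F(q)|\leq\delta_i$ for all $q\in L_i$ with $|q|\leq C\delta_i$.

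Choose $a>\pi/\theta$ and carry out Steps 3 and 4 of the proof of Theorem \ref{general} with $W=M$ and $S=\{0\}$, replacing $\pr$ and $\Psi$ by the identity. We obtain functions $0\leq G_i<E_i=a\delta_i^2$ whose flows satisfy \eqref{clear}. By Lemma \ref{push}(b), the Lagrangian embeddings $\phi^i_t\circ f_i$ converge to $f$, uniformly in $t\in[0,1]$. So Lemma \ref{nodiscs} below gives hypothesis (ii) of Theorem \ref{rigid} for large $i$. Step 5, applied to the cycle $L_i$, now yields $L_i\cdot B=0$. This is a contradiction.
\end{proof}

\begin{lem}\label{nodiscs}
Let $L$ be a closed manifold, $f:L\to(M,\omega)$ continuous and injective, and $J$ compatible with $\omega$. There is $\eps>0$ such that the image of a Lagrangian embedding $g$ with $d_{C^0}(g,f)<\eps$ bounds no non-constant $J$-holomorphic disc of area less than $\eps$.
\end{lem}

\begin{proof}
Otherwise there are Lagrangian embeddings $g_k\to f$ and non-constant $J$-holomorphic discs $u_k$ on $g_k(L)$ whose areas tend to zero. By Lemma \ref{mono}, $u_k(D)$ lies in any given neighbourhood of $f(L)$ for large $k$. Since $L$ is an absolute neighbourhood retract, $f^{-1}$ extends to a continuous map $\varrho$ from a compact neighbourhood of $f(L)$ to $L$.

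Write $u_k|_{\partial D}=g_k\circ c_k$. The $C^0$-distance between the loops $c_k$ and $\varrho\circ u_k|_{\partial D}$ tends to zero. Interpolating along short geodesics near $\partial D$ and smoothing, we find smooth maps $v_k:D\to L$ with $v_k|_{\partial D}=c_k$ and $d_{C^0}(v_k,\varrho\circ u_k)\to0$. The discs $g_k\circ v_k$ and $u_k$ agree on $\partial D$, and their $C^0$-distance tends to zero. So for large $k$ they are homotopic relative to $\partial D$. Then $\int u_k^*\omega=\int v_k^*g_k^*\omega=0$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noncompact}]
We treat the contact case. The symplectic case is the same, with cotangent bundles and Weinstein neighbourhoods in place of jet spaces.

Let $C\subseteq L$ be a compact set that contains the regular point $x$ and outside of which $f_i=f$. Choose a compact domain $L_0$ with smooth boundary whose interior contains $C$. Choose a collar $Y=\partial L_0\times(-1,1)$ with compact closure disjoint from $C$, such that $Y_-=\partial L_0\times(-1,0)$ lies in $L_0$. The strict Legendrian neighbourhood theorem \cite[Section 6.2]{gei08} extends $f|_Y$ to an embedding $\Xi:\{v\in J^1Y:|v|\leq\kappa\}\to M$ that pulls $\alpha$ back to the standard form.

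Let $\Sigma$ be the image under $\Xi$ of the part lying over $\partial L_0$. This is a compact set. For small $\kappa$ it misses the compact set $f(L_0\setminus Y)$, because $f$ is injective. It also misses $f(Y_-)$. So it misses $f(\operatorname{int}L_0)$, and it misses $f_i(\operatorname{int}L_0)$ for large $i$.

Let $L'$ be the double of $L_0$, and let $Y'=Y_-\cup(L'\setminus\operatorname{int}L_0)$, an open subset of $L'$. Write $J^1_\kappa$ for the set of jets of norm less than $\kappa$. Glue $J^1_\kappa Y'$ to $M\setminus\Sigma$ along $J^1_\kappa Y_-$ by means of $\Xi$. The frontier of $J^1_\kappa Y_-$ in $J^1_\kappa Y'$ lies over $\partial L_0$, and $\Xi$ maps it into the deleted set $\Sigma$. So the gluing map has closed graph, and the result is a Hausdorff manifold $M'$ with a contact form.

Extending by the zero section over $Y'$, we get Legendrian embeddings $f_i':L'\to M'$ that converge to an injective map $f'$. The part of $M'$ outside $M\setminus\Sigma$ is $J^1_\kappa(L'\setminus\operatorname{int}L_0)$. It is a union of Reeb trajectories, each of which meets the zero section at most once. So every chord of $f_i'$ is a chord of $f_i$, and $\sigma(f_i')\geq\sigma(f_i)$. Give $M'$ a metric that agrees with the original one near $f(C)$. Then $d_{C^0}(f_i',f')\leq d_{C^0}(f_i,f)$ for large $i$, and $\theta(V)$ is unchanged. So \eqref{bound} for the $f_i'$ implies \eqref{bound} for the $f_i$.
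\end{proof}

\end{document}
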